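\documentclass[reqno,letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{On Smooth Structures of Rational Balls Bounded by Lens Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Lisca \cite{Lisca-Fillings}, $B_{p,q}$ is the only rational ball that symplectically fills the standard contact structure on $L(p^2,pq-1)$. Williams \cite{Williams} used this to identify $B_{p,q}$ with a rational ball constructed by Yamada. We ask how much of this uniqueness survives without a symplectic structure. We show that, up to homeomorphism, a lens space bounds at most one smooth rational ball whose fundamental group is generated by the boundary. The smooth statement is false: for every even $p$, the ball $B_{p,q}$ has infinitely many smooth structures. The same holds for any such ball bounded by $L(p^2,r)$, provided that $p$ is even and $r\equiv\pm1$ modulo the largest power of two dividing $p$.
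\end{abstract}

\maketitle

\section{Introduction}\label{Section: Introduction}

Given coprime integers $p>q\geq1$, the rational ball $B_{p,q}$ is the quotient of the Milnor fiber of $xy=z^p$ by a free action of $\Z/p$. It is built from one handle of each index $0$, $1$ and $2$, and its boundary is $L(p^2,pq-1)$ \cite{CassonHarer,LekiliMaydanskiy}. Yamada \cite{Yamada} found a second family of handlebodies, $A_{m,n}$, with the same boundaries. Kadokami and Yamada \cite[Problem 1.9]{KadokamiYamada} asked whether the two families agree up to homotopy equivalence, homeomorphism or diffeomorphism. Williams \cite{Williams} proved that they are diffeomorphic, by making $A_{m,n}$ a Stein filling of the standard contact structure $\bar\xi_{st}$ and applying \cite{Lisca-Fillings}.

Behind that problem lies a more general one: does a lens space determine the rational ball that it bounds? Some restriction is needed, since one can always take a connected sum with a rational homology 4-sphere. Call a smooth rational ball $W$ \emph{admissible} if $\partial W$ is a lens space and $\pi_1(\partial W)\to\pi_1(W)$ is onto. Surjectivity holds whenever $W$ has only handles of index at most two. By \cite{Lisca-Balls}, every lens space that bounds a rational ball bounds an admissible one. Our main result is that the smooth answer is no, even within a single homeomorphism type.

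\begin{thm}\label{Theorem: Exotic}
Let $W$ be an admissible rational ball with boundary $L(p^2,r)$. Suppose that $p$ is even and that $r\equiv\pm1\pmod{2^e}$, where $2^e$ is the largest power of two dividing $p$. Then there are infinitely many pairwise non-diffeomorphic smooth 4-manifolds homeomorphic to $W$.
\end{thm}

The congruence is automatic when $8\nmid p$. It also holds for every lens space $L(p^2,pq\pm1)$. Together with Lisca's theorem, this gives:

\begin{cor}\label{Corollary: Bpq}
For every even $p$ and every $q$ prime to $p$, there are infinitely many pairwise non-diffeomorphic rational balls homeomorphic to $B_{p,q}$, none of which is a symplectic filling of $(L(p^2,pq-1),\bar\xi_{st})$.
\end{cor}

The homeomorphisms come from our second result. It answers the topological question for all lens spaces.

\begin{thm}\label{Theorem: Homeomorphism}
Let $W$ and $W'$ be admissible rational balls. Every orientation preserving diffeomorphism $\partial W\to\partial W'$ extends to a homeomorphism $W\to W'$.
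\end{thm}

The examples in Theorem \ref{Theorem: Exotic} are made by replacing a neighborhood of a loop of order two with the exterior of a 2-knot found by Miyazawa \cite{Miyazawa}. To tell them apart, we pass to the $2^e$-fold cover and close it up to a spin manifold with an involution. We then use Miyazawa's Real Seiberg--Witten degree, in the form developed by Baraglia \cite{Baraglia}. Both theorems rest on one observation: the Reidemeister torsion of $\partial W$ determines the equivariant intersection form of $W$ up to signs.

The closest earlier work is \cite{Miyazawa}. There, exteriors of exotic projective planes in $S^4$ give exotic rational balls whose boundary is the quaternionic space $S^3/Q_8$. Miyazawa also knots the conic in $\C P^2$, and these spheres are topologically standard by Conway and Orson \cite{ConwayOrson}. The exterior of the conic is $B_{2,1}$, so the case $p=2$ of Corollary \ref{Corollary: Bpq} should be credited to those two papers. The proof of Theorem \ref{Theorem: Homeomorphism} follows the strategy that Hambleton and Kreck \cite{HambletonKreck} introduced for closed manifolds. Conway and Kasprowski \cite{ConwayKasprowski} give general conditions for extending a boundary homeomorphism, and we quote the surgery step from them. What we add is that for admissible rational balls no condition is needed.

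Theorem \ref{Theorem: Homeomorphism} shows that the homeomorphism type of a rational blow-down \cite{FintushelStern,Park} does not depend on which admissible ball is glued in. It also applies to the rational ball defined by any knot in $S^1\times S^2$ with an integral lens space surgery, although the classification of such knots is only conjectured \cite{BakerBuckLecuona}. We do not settle the smooth question completely. The method needs an involution, so it says nothing when $p$ is odd. We also do not know whether exotic examples can be built without 3-handles.

\subsection{Conventions and Assumptions}
Manifolds are compact, oriented and smooth, and $\approx$ means diffeomorphic. Throughout, $W$ is admissible and $L=\partial W$.

Let $p\geq 2$ be the order of the cyclic group $G=\pi_1(W)$. Since $H^3(W)\cong H_1(W,L)=0$, the finite group $H_2(W)$ is torsion-free, and so it vanishes. Thus
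\[
0\to H_2(W,L)\to H_1(L)\to H_1(W)\to0
\]
is exact, with $H_2(W,L)\cong H^2(W)\cong\Z/p$. Hence $L=L(p^2,r)$ for some $r$, and $G$ is the unique quotient of $\pi_1(L)$ of order $p$. In particular, $G$ depends only on $L$.

We choose a generator of $\pi_1(L)$, with image $t\in G$, and set
\[
\Lambda=\Z[G],\qquad N=1+t+\dots+t^{p-1},\qquad I=(t-1)\Lambda .
\]
A tilde denotes a $G$-cover. We make the choice so that the usual cell structure on $L$ gives
\begin{equation}\label{Equation: lens complex}
C_*(\widetilde L)=\bigl(\Lambda\xrightarrow{\,t^r-1\,}\Lambda\xrightarrow{\,pN\,}\Lambda\xrightarrow{\,t-1\,}\Lambda\bigr).
\end{equation}
Characters $\chi:G\to\C^\times$ are extended linearly to $\Lambda$.

\subsection{Organization}
Section \ref{Section: Construction} constructs the rational balls $W_k$ used for Theorem \ref{Theorem: Exotic}. Section \ref{Section: Extending} proves Theorem \ref{Theorem: Homeomorphism}. In Section \ref{Section: Caps} we cap off a cover of $W$ equivariantly, and in Section \ref{Section: Degrees} we use that cap to distinguish the $W_k$. The computations over $\Lambda$ are postponed to Section \ref{Section: Algebra}.

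\section{The Rational Balls $W_k$}\label{Section: Construction}

In this section $p$ is even. Let $S\subset S^4$ be the 1-roll spin of the $(-2,3,7)$-pretzel knot. Let $\mu$ be its meridian and $\Sigma$ its double branched cover.

\begin{thm}[\cite{Miyazawa}, Section 4]\label{Theorem: Miyazawa knot}
The quotient of $\pi_1(S^4-S)$ by the normal closure of $\mu^2$ is $\Z/2$, and $\Sigma$ is a homotopy 4-sphere.
\end{thm}

Let $S_k$ be the connected sum of $k\geq0$ copies of $S$, and let $E_k$ be its exterior. A tubular neighborhood $D^2\times S^2$ of $S_k$ identifies $\partial E_k$ with $S^1\times S^2$.

Fix a collar $L\times[-1,0]$ of $L=L\times\{0\}$ in $W$, and attach an outer collar $L\times[0,1]$. Choose a solid torus $S^1\times D^2\subset L$ whose core maps to the element of order two in $G$. Set
\[
V=S^1\times D^2\times[-1,1].
\]
Finally, choose 3-balls $D_-$ and $D_+$ in the interiors of $D^2\times[-1,0]$ and $D^2\times[0,1]$ respectively.

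\begin{definition}
Let $W_k$ be obtained from $W$ by replacing $S^1\times D_-$ with $E_k$. The boundaries are identified by a product map, chosen so that $E_k$ keeps the orientation of $S^4$.
\end{definition}

Note that $W_0=W$ and that $\partial W_k=L$ for every $k$.

\begin{lem}\label{Lemma: admissible}
Each $W_k$ is an admissible rational ball.
\end{lem}

\begin{proof}
As $E_k$ is a homology $S^1\times D^3$, the homology of $W_k$ is that of $W$. Removing $S^1\times D_-$ from $W$ does not change the fundamental group. So $\pi_1(W_k)$ is obtained from $G*\pi_1(E_k)$ by identifying $\mu$ with the element of order two in $G$.

The group $\pi_1(E_k)$ consists of $k$ copies of $\pi_1(S^4-S)$ amalgamated along $\mu$. By Theorem \ref{Theorem: Miyazawa knot}, the relation $\mu^2=1$ reduces it to the group of order two generated by $\mu$. Hence $\pi_1(W_k)=G$, and $\pi_1(L)$ still maps onto it.
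\end{proof}

One surgery in the outer collar turns this construction into a connected sum. Let $V_k$ be obtained from $V$ by replacing $S^1\times D_-$ with $E_k$ and replacing $S^1\times D_+$ with $D^2\times\partial D_+$. It contains the sphere $F=\{0\}\times\partial D_+$.

\begin{lem}\label{Lemma: connected sum}
$(V_k,F)\approx(V_0,F)\,\#\,(S^4,S_k)$ relative to the boundary.
\end{lem}

\begin{proof}
Enlarge $D_-$ along an arc until it meets $D_+$ in a 2-disk $\delta\subset\partial D_-\cap\partial D_+$. This only adds a partial collar to $E_k$, so it does not change $V_k$. Put
\[
Q_k=(D^2\times\delta)\cup E_k\subset V_k ,
\]
so that $Q_k\cap F=\{0\}\times\delta$. We have $S^4=(D^2\times\partial D_-)\cup E_k$, with $S_k=\{0\}\times\partial D_-$. So $(Q_k,Q_k\cap F)$ is what remains of $(S^4,S_k)$ after removing the standard ball pair $D^2\times(\partial D_--\delta)$. For $k=0$ it is itself a standard ball pair. The passage from $V_0$ to $V_k$ replaces $Q_0$ by $Q_k$, which is the stated connected sum.
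\end{proof}

\section{Extending Boundary Diffeomorphisms}\label{Section: Extending}

In this section $p$ is arbitrary. Let $K=S^1\cup_p e^2$, with $\pi_1(K)$ identified with $G$ so that the 1-cell represents $t$. Then
\[
C_*(\widetilde K)=\bigl(\Lambda\xrightarrow{\,N\,}\Lambda\xrightarrow{\,t-1\,}\Lambda\bigr),
\qquad \pi_2(K)=H_2(\widetilde K)=I .
\]
The following normal form is proved in Section \ref{Section: Algebra}.

\begin{proposition}\label{Proposition: normal form}
There are a homotopy equivalence $c:W\to K$ inducing the identity of $G$, and an element $u\in\Lambda$, with the following properties.
\begin{enumerate}
\item When $H_2(\widetilde W)$ is identified with $I$ by $c$, the equivariant intersection form is $(x,y)\mapsto u\,x\,\bar y$.
\item For every nontrivial character $\chi$ of $G$,
\[
|\chi(u)|=\frac{|\chi(t)-1|}{|\chi(t)^r-1|}.
\]
\end{enumerate}
\end{proposition}

The space $H_2(\widetilde W;\C)=I\otimes\C$ is an orthogonal sum of lines, one for each nontrivial character $\chi$. The intersection form is Hermitian. So $\chi(u)$ is real, and its sign is the signature of the corresponding line.

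Now let $W'$ be a second admissible ball, with $\partial W'$ identified with $L$ by an orientation preserving diffeomorphism. Let $c'$ and $u'$ be given by Proposition \ref{Proposition: normal form}, and set $Y=W\cup_L-W'$.

\begin{lem}\label{Lemma: same form}
The intersection forms of $\widetilde W$ and $\widetilde W'$ define the same form on $I$.
\end{lem}

\begin{proof}
Since $\widetilde L$ is a rational homology sphere, the complex intersection form of $\widetilde Y$ is the orthogonal sum of those of $\widetilde W$ and $-\widetilde W'$. The group $G$ acts freely on $\widetilde Y$. By the $G$-signature theorem, the signature of each eigenspace equals $\sign(Y)=0$. So $\chi(u)$ and $\chi(u')$ have the same sign for each $\chi\neq1$. They have the same absolute value by Proposition \ref{Proposition: normal form}. Thus $u-u'$ is a multiple of $N$, which annihilates $I$.
\end{proof}

\begin{proposition}\label{Proposition: boundary maps}
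The maps $c|_L$ and $c'|_L$ from $L$ to $K$ are homotopic.
\end{proposition}

\begin{proof}
The two maps agree on $\pi_1$. The obstruction to a homotopy over the 2-skeleton lies in $H^2(L;I)$. By \eqref{Equation: lens complex}, this group is a quotient of the submodule of $I$ fixed by the generator $t^r$ of $G$, so it is zero. After a homotopy of $c'$, we may therefore assume that $c'|_L$ is obtained from $c|_L$ by adding some $\alpha\in\pi_3(K)$ inside a 3-ball. Then $c$ and $c'$ combine to give a map
\[
Y-\operatorname{int}D^4\longrightarrow K
\]
whose restriction to $\partial D^4$ represents $\pm\alpha$. Here $D^4$ lies in a collar between $W$ and $W'$.

The space $\widetilde K$ is homotopy equivalent to a wedge of 2-spheres. Hence the cup product in the mapping cone identifies $\pi_3(K)$ with the $\Lambda$-module of symmetric bilinear forms on $H^2(\widetilde K)$. This is the module $\Gamma(I)$ of symmetric tensors in $I\otimes I$.

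Lift the map above to $\widetilde Y$ minus $p$ balls. The boundary spheres represent the $p$ translates of $\pm\alpha$. Given $x,y\in H^2(\widetilde K)$, let $x_Y,y_Y\in H^2(\widetilde Y)$ be the unique extensions of their pullbacks. Then
\[
(N\alpha)(x,y)=\pm\langle x_Y\smile y_Y,[\widetilde Y]\rangle .
\]
Over $\Q$, the right side is the difference of a contribution from $\widetilde W$ and one from $\widetilde W'$. Each is the value on $(x,y)$ of the inverse of the corresponding intersection form. They cancel by Lemma \ref{Lemma: same form}, so $N\alpha=0$.

By Lemma \ref{Lemma: Gamma}, we have $\alpha=t\beta-\beta$ for some $\beta\in\pi_3(K)$. Add the two terms in two separate balls of $L$. Sliding one of these balls around a loop of $L$ that maps to $t^{\pm1}$ changes its term from $t\beta$ to $\beta$. The two terms then cancel.
\end{proof}

The remaining step is topological surgery. In the following statement, Conway and Kasprowski attribute the finite cyclic case to Lee and Wilczy\'nski.

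\begin{thm}[\cite{ConwayKasprowski}, Proposition 1.5]\label{Theorem: surgery}
Let $M$ and $M'$ be compact oriented topological 4-manifolds with finite cyclic fundamental groups and equal Kirby--Siebenmann invariants. Suppose that their boundaries are connected and surject onto the fundamental groups. If an orientation preserving homeomorphism $\partial M\to\partial M'$ extends to a homotopy equivalence, then it extends to a homeomorphism.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Theorem: Homeomorphism}]
Identify the boundaries by the given diffeomorphism, and let $\kappa':K\to W'$ be a homotopy inverse of $c'$. By Proposition \ref{Proposition: boundary maps}, the restriction of $\kappa'c:W\to W'$ to $L$ is homotopic to $\kappa'c'|_L$, and so to the inclusion. By homotopy extension, the identity of $L$ extends to a homotopy equivalence $W\to W'$. Both manifolds are smooth, so their Kirby--Siebenmann invariants vanish and Theorem \ref{Theorem: surgery} applies.
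\end{proof}

\section{Equivariant Caps}\label{Section: Caps}

In this section and the next, $W$ satisfies the hypotheses of Theorem \ref{Theorem: Exotic}. Let $\widehat W\to W$ be the connected cover of degree $2^e$, and let $\sigma$ be its deck transformation of order two. The boundary $\widehat L$ is a lens space of even order $p^2/2^e$. Its fundamental group maps onto $\pi_1(\widehat W)$, which is cyclic of odd order. Our aim is to embed $(\widehat W,\sigma)$ in a closed manifold of the following kind.

\begin{definition}
A pair $(X,\sigma)$ is \emph{balanced} if $X$ is a closed, simply connected, spin 4-manifold of signature zero, and $\sigma$ is an orientation preserving smooth involution such that
\begin{enumerate}
\item $\sigma$ has a non-isolated fixed point, and
\item the $(-1)$-eigenspace of $\sigma$ in $H_2(X;\R)$ is negative definite.
\end{enumerate}
\end{definition}

The congruence on $r$ is used only in the next lemma.

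\begin{lem}\label{Lemma: definite}
The $(-1)$-eigenspace of $\sigma$ in $H_2(\widehat W;\R)$ is definite.
\end{lem}

\begin{proof}
After complexification, this eigenspace is the sum of the lines belonging to the characters $\chi$ of order exactly $2^e$. For these, $\chi(t)^r=\chi(t)^{\pm1}$. So Proposition \ref{Proposition: normal form} gives $|\chi(u)|=1$, and hence $\chi(u)=\pm1$. These characters are Galois conjugate and $u$ has integer coefficients. The value is therefore the same for all of them.
\end{proof}

Reversing the orientation of $W$ affects neither the hypotheses nor the conclusion of Theorem \ref{Theorem: Exotic}. From now on we assume that the eigenspace in Lemma \ref{Lemma: definite} is \emph{negative} definite, and we form the $W_k$ using that orientation.

\subsection{Spin Structures and Indices}

\begin{lem}\label{Lemma: spin}
The manifold $\widehat W$ has a unique spin structure $\mathfrak s$. The associated spin$^c$ structure is pulled back from a spin$^c$ structure $\mathfrak t$ on $W$. The lifts of $\sigma$ to $\mathfrak s$ have order four.
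\end{lem}

\begin{proof}
First we show that $W$ is not spin. Since $p$ is even, the map $H^1(W;\Z/2)\to H^1(L;\Z/2)$ is an isomorphism. So $H^2(W,L;\Z/2)\to H^2(W;\Z/2)$ is injective. Both groups are $\Z/2$, and they are dually paired. Hence the generator of the first has nonzero square, and $w_2(W)\neq0$.

Recall that $H^2(W;\Z)=\Z/p$. The class $c_1$ of a spin$^c$ structure can be changed by any multiple of two, so we may choose $\mathfrak t$ with $c_1(\mathfrak t)$ of 2-power order. As $w_2(W)\ne0$, that order is $2^e$. Thus $c_1(\mathfrak t)$ is the Chern class of the flat line bundle given by a character of order $2^e$. It pulls back to zero on $\widehat W$. Since $H_1(\widehat W)$ has odd order, $\widehat W$ has exactly one spin structure and exactly one spin$^c$ structure with $c_1=0$. This gives the first two claims.

On $\widehat W/\sigma$, the class $c_1(\mathfrak t)$ pulls back to a class of order two. The torsion subgroup of $H^2(\widehat W/\sigma;\Z)$ has twice odd order, so this class is not divisible by two. Therefore $\widehat W/\sigma$ is not spin. A lift of $\sigma$ of order two would make it spin, so the lifts have order four.
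\end{proof}

The 2-torus acts on $\widehat L$ in the standard way, and $\sigma$ is an element of that torus.

\begin{lem}\label{Lemma: plumbing}
There is a linear plumbing $P$ of disk bundles over $S^2$, with even Euler numbers, whose spin boundary is $(\widehat L,\mathfrak s|_{\widehat L})$. The torus action on $\widehat L$ extends over $P$.
\end{lem}

\begin{proof}
Write $\widehat L=L(n,s)$, with $n$ even and $0<s<n$ odd. Both $-n/s$ and $-n/(s-n)$ have continued fraction expansions with even entries. These give two spin linear plumbings bounded by $\widehat L$. A linear plumbing carries a torus action extending the standard one on its boundary.

The two fractions describe $\widehat L$ as surgery on an unknot, and the descriptions differ by a Rolfsen twist. In each description, the spin structure of the plumbing restricts on the unknot exterior to that of $S^3$. The twist changes the framing of the core of this exterior by one. So the two plumbings induce different spin structures on $\widehat L$. There are only two, and we let $P$ be the plumbing that induces $\mathfrak s|_{\widehat L}$.
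\end{proof}

Let $M$ be a spin$^c$ 4-manifold bounded by a lens space. Give it a metric that is a product of the round metric with an interval near the boundary, and a determinant connection that is flat there. Write $\ind(M)$ for the complex index of its Dirac operator with the Atiyah--Patodi--Singer boundary condition. The boundary operator is invertible, because the round metric has positive scalar curvature. So $\ind$ changes sign with the orientation and is additive under gluing. We use the following version of Donaldson's theorem.

\begin{thm}[\cite{Froyshov}; see also \cite{Manolescu}]\label{Theorem: Froyshov}
If $b_1(M)=b_2^+(M)=0$, then $\ind(M)\leq0$ for every spin$^c$ structure on $M$.
\end{thm}

\begin{proposition}\label{Proposition: signature}
The closed spin manifold $X=\widehat W\cup_{\widehat L}-P$ has signature zero.
\end{proposition}

\begin{proof}
We have $-\sign(X)/8=\ind(\widehat W)-\ind(P)$. We show that both terms vanish.

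Theorem \ref{Theorem: Froyshov} applies to both $W$ and $-W$. So every spin$^c$ structure on $W$ has index zero. By Lemma \ref{Lemma: spin}, the spinors on $\widehat W$ decompose under the deck group into spinors on $W$ for the structures $\mathfrak t\otimes\chi$, where $\chi^{2^e}=1$. Hence
\[
\ind(\widehat W,\mathfrak s)=\sum_\chi\ind(W,\mathfrak t\otimes\chi)=0 .
\]

The equality $\ind(P)=0$ is known from the computation of lens space contributions to the Dirac index \cite{Ue}. It also follows from the argument of Atiyah and Hirzebruch, which we recall. Cone off $\partial P$ to get a closed spin orbifold. Its Dirac index is $\ind(P)$, since the cone can be given positive scalar curvature. A generic circle in the torus acts with isolated fixed points, and a finite cover of that circle lifts to the spin structure. The equivariant index is a Laurent polynomial in $z\in S^1$. By the fixed point formula, it is a linear combination of terms
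\[
\frac{1}{(\lambda z^a-\lambda^{-1}z^{-a})(\nu z^b-\nu^{-1}z^{-b})},
\]
where $ab\neq0$ and $\lambda,\nu$ are roots of unity. Each term tends to zero as $z\to0$ and as $z\to\infty$. So the polynomial is zero.
\end{proof}

\subsection{The Cap}
Extend $\sigma$ over $P$ by the torus action. Insert the outer collar, so that
\[
X=\widehat W\cup(\widehat L\times[0,1])\cup-P .
\]
The preimage of $V$ in $X$ has $2^{e-1}$ components. Each is a copy of $S^1\times D^2\times[-1,1]$ on which $\sigma$ acts by the half-turn of $S^1$. In each component, replace $S^1\times D_+$ by $D^2\times\partial D_+$, and extend $\sigma$ by the half-turn of $D^2$. These surgeries take place outside $\widehat W$. The result is
\[
X_0=\widehat W\cup_{\widehat L}Z ,
\]
where $Z$ is a manifold with an involution extending $\sigma|_{\widehat L}$.

\begin{proposition}\label{Proposition: balanced}
The pair $(X_0,\sigma)$ is balanced.
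\end{proposition}

\begin{proof}
The manifold $X$ is simply connected, because $P$ is simply connected and $\pi_1(\widehat L)$ maps onto $\pi_1(\widehat W)$. Surgery on circles preserves simple connectivity and signature, so $X_0$ is simply connected with signature zero. The spheres $\{0\}\times\partial D_+$ are fixed by $\sigma$.

To see that $X_0$ is spin, consider the loop of product frames along one of the surgery circles. Its second half is the image of its first half under $\sigma$. The lifts of $\sigma$ square to $-1$ by Lemma \ref{Lemma: spin}, so this loop does not lift to a loop in the spin structure. This is exactly the condition for the spin structure on $S^1\times\partial D_+$ to extend over $D^2\times\partial D_+$.

Finally, $\sigma$ acts trivially on $H_*(P)$, since it lies in a connected group. So the $(-1)$-eigenspace in $H_2(X;\R)$ is that of $H_2(\widehat W;\R)$, which is negative definite. The involution also acts trivially on the homology of $S^1\times D^3$, $S^1\times S^2$ and $D^2\times S^2$. By Mayer--Vietoris, the $(-1)$-eigenspaces for $X$ and $X_0$ are both isometric to that of the complement of the surgery circles.
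\end{proof}

\section{Real Seiberg--Witten Degrees of the Capped Covers}\label{Section: Degrees}

Let $(X,\sigma)$ be balanced. The spin$^c$ structure coming from the unique spin structure admits a Real structure, that is, an antilinear involutive lift of $\sigma$ \cite[Proposition 2.2]{Baraglia}. It is unique up to isomorphism because $H^1(X)=0$ \cite[Theorem 2.2]{Miyazawa}. The Dirac index is zero, and the $(-1)$-eigenspaces of $\sigma$ in $H^1(X;\R)$ and $H^+(X)$ vanish. In this situation the Real Seiberg--Witten map has a degree. Its absolute value, $|\deg(X,\sigma)|$, is invariant under orientation preserving equivariant diffeomorphisms.

\begin{thm}[\cite{Miyazawa,Baraglia}]\label{Theorem: degree}
The degree of balanced pairs has the following properties.
\begin{enumerate}
\item It is odd \cite[Proposition 1.9]{Baraglia}.
\item It is multiplicative under equivariant connected sum at fixed points \cite[Theorem 1.11]{Baraglia}.
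\item For $\Sigma$ with its covering involution, $|\deg|=3$ \cite[Section 4]{Miyazawa}.
\end{enumerate}
\end{thm}

By Lemma \ref{Lemma: admissible}, each $W_k$ has a connected $2^e$-fold cover $\widehat W_k$ with boundary $\widehat L$. Set
\[
X_k=\widehat W_k\cup_{\widehat L}Z ,
\]
with the involution $\sigma$ on each piece. Note that the cap $Z$ does not depend on $k$.

\begin{proposition}\label{Proposition: rel boundary}
If some diffeomorphism $W_k\to W_l$ restricts to the identity on $L$, then $k=l$.
\end{proposition}

\begin{proof}
The manifolds $X_k$ and $X_0$ differ only over $V$. There, $X_k$ consists of $2^{e-1}$ copies of the double cover of $V_k$ branched along $F$, and $\sigma$ is the covering involution on each copy. By Lemma \ref{Lemma: connected sum}, $X_k$ is therefore an equivariant connected sum of $X_0$ with $2^{e-1}k$ copies of $\Sigma$. In particular $(X_k,\sigma)$ is balanced, and Theorem \ref{Theorem: degree} gives
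\[
|\deg(X_k,\sigma)|=3^{\,2^{e-1}k}\,|\deg(X_0,\sigma)| .
\]
The last factor is odd, hence nonzero. So these numbers are distinct for distinct $k$.

A diffeomorphism as in the statement preserves orientation. It induces the identity of $G$, since $\pi_1(L)$ maps onto $G$. So it lifts to an equivariant diffeomorphism $\widehat W_k\to\widehat W_l$ that is the identity on $\widehat L$. Extending by the identity of $Z$ gives $(X_k,\sigma)\approx(X_l,\sigma)$, and hence $k=l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: Exotic}]
Every $W_k$ is homeomorphic to $W$, by Lemma \ref{Lemma: admissible} and Theorem \ref{Theorem: Homeomorphism}. Suppose that infinitely many $W_k$ admit diffeomorphisms $f_k$ to one fixed $W_j$. A lens space has only finitely many isotopy classes of diffeomorphisms \cite{Bonahon}. So $f_k|_L$ and $f_l|_L$ are isotopic for some $k\neq l$. After an isotopy supported in a collar, $f_l^{-1}f_k$ is the identity on $L$. This contradicts Proposition \ref{Proposition: rel boundary}. Each diffeomorphism type therefore occurs only finitely often among the $W_k$, and so infinitely many types occur.
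\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary: Bpq}]
The ball $B_{p,q}$ is admissible and $pq-1\equiv-1\pmod{2^e}$. Apply Theorem \ref{Theorem: Exotic}, and discard the diffeomorphism type of $B_{p,q}$ itself. By \cite{Lisca-Fillings}, any rational ball that symplectically fills $\bar\xi_{st}$ is diffeomorphic to $B_{p,q}$.
\end{proof}

\section{The Algebra over the Group Ring}\label{Section: Algebra}

It remains to prove Proposition \ref{Proposition: normal form} and the lemma used in Proposition \ref{Proposition: boundary maps}. Let $R=\Lambda/(N)$. Then $I$ is a free $R$-module of rank one, generated by $t-1$, and $R/(t-1)=\Z/p$. The first lemma adapts the classification of 2-complexes with cyclic fundamental group \cite{DyerSieradski}.

\begin{lem}\label{Lemma: homotopy type}
There is a homotopy equivalence $\kappa:K\to W$ inducing the identity of $G$. It can be chosen so that its Whitehead torsion has trivial determinant in $\Lambda^\times/\pm G$.
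\end{lem}

\begin{proof}
The pair $(W,L)$ is 1-connected. So $H^j(W;A)\cong H_{4-j}(W,L;A)=0$ for every $j\geq3$ and every $\Lambda$-module $A$. It follows that $C_*(\widetilde W)$ is chain homotopy equivalent to a complex $C_2\to C_1\to C_0$ of finitely generated free modules. This complex has Euler characteristic one, with $H_0=\Z$ and $H_1=0$.

Put $H=H_2(\widetilde W)$. Schanuel's lemma, applied to this complex and $C_*(\widetilde K)$, gives $H\oplus\Lambda^s\cong I\oplus\Lambda^s$ for some $s$. So $H$ is torsion-free and $H\otimes\Q\cong I\otimes\Q$, whence $NH=0$. Taking the submodules annihilated by $N$ gives $H\oplus R^s\cong R^{s+1}$. A stably free module of rank one over a commutative ring is free. We may therefore fix an isomorphism $H\cong I$.

Take any map $\kappa:K\to W$ inducing the identity of $G$. On second homology of the covers, it is multiplication by some $w\in R$. Altering $\kappa$ on the 2-cell by $h\in\pi_2(W)=I$ replaces $w$ by $w+h$. So $w$ can be changed arbitrarily within its residue class in $\Z/p$.

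We claim that this residue is a unit. There is a chain map from $C_2\to C_1\to C_0$ to $C_*(\widetilde K)$ inducing the identity on $H_0$, because the first complex is free and $H_1(\widetilde K)=0$. Its composite with $\kappa_*$ is a self-map of $C_*(\widetilde K)$ inducing the identity on $H_0$. After a chain homotopy, the composite is the identity in degrees zero and one. It is then multiplication by an element of $1+I$ in degree two, which proves the claim.

We can thus arrange that $w=1+t+\dots+t^{j-1}$, with $j$ prime to $p$. This is a unit of $R$. So $\kappa$ induces isomorphisms on the homology of universal covers, and it is a homotopy equivalence.

Finally, every class in $\Lambda^\times/\pm G$ contains a unit $v\in1+I$. Altering the identity of $K$ on the 2-cell by $v-1\in\pi_2(K)$ gives a self-equivalence with torsion $v^{\pm1}$. Composing $\kappa$ with a suitable one of these makes the determinant trivial.
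\end{proof}

\begin{proof}[Proof of Proposition \ref{Proposition: normal form}]
Let $c$ be a homotopy inverse of the map $\kappa$ of Lemma \ref{Lemma: homotopy type}. Poincar\'e--Lefschetz duality is a simple chain equivalence \cite[Theorem 2.1]{Wall}. So we have chain equivalences
\[
C_*(\widetilde W)\simeq C_*(\widetilde K),
\qquad
C_*(\widetilde W,\widetilde L)\simeq C^{4-*}(\widetilde W)\simeq C^{4-*}(\widetilde K),
\]
whose torsions have trivial determinant. The first model lies in degrees $0,1,2$, and the second in degrees $2,3,4$. In these models, the projection $C_*(\widetilde W)\to C_*(\widetilde W,\widetilde L)$ is therefore a single homomorphism $\Lambda\to\Lambda$ in degree two. Call it multiplication by $u$. On homology, the projection followed by duality is the adjoint of the intersection form. This gives (1), after absorbing a conventional sign into $u$.

The complex $C_*(\widetilde L)$ is simply chain equivalent to the desuspended mapping cone of the projection. Apply a nontrivial character $\chi$, so that $\chi(N)=0$. The model of the cone then splits into three complexes $\C\to\C$:
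\[
\chi(t)^{-1}-1\ \text{ from degree }3,\qquad
\chi(u)\ \text{ from degree }2,\qquad
\chi(t)-1\ \text{ from degree }1 .
\]
On the other hand, \eqref{Equation: lens complex} becomes acyclic. Its nonzero differentials are $\chi(t)^r-1$ from degree $3$ and $\chi(t)-1$ from degree $1$. Hence $\chi(u)\neq0$. Comparing the absolute values of the two Reidemeister torsions gives
\[
\frac{|\chi(t)-1|^2}{|\chi(u)|}=|\chi(t)^r-1|\,|\chi(t)-1| ,
\]
which is (2).
\end{proof}

The last lemma goes back to \cite{HambletonKreck}.

\begin{lem}\label{Lemma: Gamma}
Let $\Gamma(I)\subset I\otimes I$ be the module of symmetric tensors. If $\alpha\in\Gamma(I)$ and $N\alpha=0$, then $\alpha\in(t-1)\Gamma(I)$.
\end{lem}

\begin{proof}
The module $\Gamma(\Lambda)$ of symmetric tensors in $\Lambda\otimes\Lambda$ has a $\Z$-basis permuted by $G$. It consists of the elements $g\otimes g$ and $g\otimes h+h\otimes g$, for $g\neq h$ in $G$. In a permutation module, an element is annihilated by $N$ exactly when its coefficients sum to zero on each orbit. Such an element is a multiple of $t-1$.

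This property passes to direct summands, so it suffices to show that $\Gamma(I)$ is a summand of $\Gamma(\Lambda)$. Let $\varepsilon$ be the augmentation. The map $1\otimes\varepsilon:\Gamma(\Lambda)\to\Lambda$ is split by $g\mapsto g\otimes g$. Its kernel consists of the symmetric tensors in $\Lambda\otimes I$. These also lie in $I\otimes\Lambda$, so the kernel is $\Gamma(I)$.
\end{proof}

\end{document}
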